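\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfG}{\boldsymbol{\Gamma}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\Spec}{\operatorname{Spec}}
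\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\add}{\operatorname{add}}

\begin{document}

\title[Parking functions and NCCRs of planar Hibi rings]{Parking functions and non-commutative crepant resolutions of planar Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that a Gorenstein Hibi ring admits a non-commutative crepant resolution (= NCCR) whenever the Hasse diagram of the associated bounded poset is a planar graph. This includes all Gorenstein Hibi rings whose class group has rank at most three. More generally, we obtain an NCCR of every Gorenstein ring of invariants of a quiver with dimension vector $(1,\dots,1)$. These NCCRs come from tilting bundles indexed by parking functions, on toric quiver varieties where oriented cycles are allowed. We also give a Gorenstein Hibi ring with class group $\ZZ^3$ that has an NCCR, but none given by a direct sum of divisorial ideals.
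\end{abstract}

\section{Introduction}
\label{sec_intro}

The rings considered in this paper are toric rings, presented as follows. Let $S$ be a polynomial ring over an algebraically closed field $\kk$, graded by $\ZZ^r$ so that the variables are homogeneous. The degree zero part $R=S_0$ is the ring of invariants of the torus $G=(\kk^\times)^r$, and it is a Cohen--Macaulay (= CM) normal domain. We ask whether $R$ has a resolution in the following sense.

\begin{definition}[{\cite{VdB}}]
Let $R$ be a Gorenstein normal domain and let $M\neq0$ be a finitely generated reflexive $R$-module. The algebra $\End_R(M)$ is a \emph{non-commutative crepant resolution} (= \emph{NCCR}) of $R$ if it has finite global dimension and is a maximal Cohen--Macaulay (= MCM) $R$-module. It is called \emph{splitting} if $M$ is a direct sum of divisorial ideals.
\end{definition}

It is conjectured that every Gorenstein toric ring has an NCCR \cite[Conjecture~3.7]{VdB2}. This is known in dimension three \cite{Bro,IU,SpVdB3}, for class groups of rank one \cite{VdB,Tom,MS}, and for quasi-symmetric representations \cite{SpVdB}. Further families are treated in \cite{SpVdB2,HM,Mat}.

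A natural test class is that of the Hibi rings $\kk[P]$, where $P$ is a finite poset. We write $\widehat{P}=P\cup\{\hat0,\hat1\}$. The ring $\kk[P]$ is Gorenstein exactly when $P$ is pure \cite{Hibi}. Higashitani and Nakajima \cite{HN} used conic divisorial ideals to construct an NCCR when $P$ is a disjoint union of chains of equal length, that is, for Gorenstein Segre products of polynomial rings. They left the other Gorenstein Hibi rings open. Nakajima \cite{Nak} settled the case $\Cl(\kk[P])\cong\ZZ^2$. Recently, Hanihara and Nakajima \cite{HaN} obtained further Hibi rings from vector bundles over products of projective spaces and Hirzebruch surfaces. All of these NCCRs are splitting. Our first result has no restriction on the class group or on the characteristic.

\begin{theorem}[see Corollary~\ref{cor_Hibi}]
\label{intro_Hibi}
Let $P$ be a pure poset such that the Hasse diagram of $\widehat{P}$ is a planar graph. Then $\kk[P]$ admits an NCCR. In particular, every Gorenstein Hibi ring whose class group has rank at most three admits an NCCR.
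\end{theorem}

Here planarity refers to the abstract graph, so the edges need not be drawn upwards. The next theorem shows that Theorem~\ref{intro_Hibi} cannot be reached using divisorial ideals alone. It also shows that the existence of splitting NCCRs in \cite{Nak} does not extend beyond rank two.

\begin{theorem}[see Theorem~\ref{thm_nonsplit}]
\label{intro_nonsplit}
There is a pure poset $P$ with ten elements and $\Cl(\kk[P])\cong\ZZ^3$ such that $\kk[P]$ admits an NCCR, but no splitting NCCR.
\end{theorem}

Theorem~\ref{intro_Hibi} follows, by planar duality, from a statement on quivers. Let $Q$ be a quiver on $\{0,1,\dots,r\}$ which is \emph{rooted}, meaning that no arrow ends at $0$ and every vertex can be reached from $0$. Oriented cycles are allowed. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\ZZ^r$ and put $\varepsilon_0=0$. To an arrow $a\colon i\to j$ we attach the weight $\beta_a=\varepsilon_j-\varepsilon_i$.

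\begin{theorem}[see Theorem~\ref{thm_NCCR} and Corollary~\ref{cor_quiver}]
\label{intro_NCCR}
Let $Q$ be a rooted quiver and let $\gamma_1,\dots,\gamma_m\in\NN^r$ satisfy $\sum_a\beta_a=\sum_j\gamma_j$. Then the degree zero part of
\[
\kk[x_a,\,y_j\mid a\in Q_1,\ 1\le j\le m],\qquad \deg x_a=\beta_a,\quad \deg y_j=-\gamma_j,
\]
admits an NCCR. Consequently, for an arbitrary finite quiver, the ring of invariants for the dimension vector $(1,\dots,1)$ admits an NCCR whenever it is Gorenstein.
\end{theorem}

When all arrows start at $0$, we recover the NCCRs of \cite{HN} and those arising from products of projective spaces in \cite{HaN} (see Example~\ref{ex_Segre}). As in \cite[Section~7]{VdB} and \cite{HaN}, the NCCR is obtained by pulling back a tilting bundle to the total space of a vector bundle. The main work is to construct that tilting bundle, on the moduli space $X_Q$ of representations of dimension $(1,\dots,1)$ generated at $0$.

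\begin{theorem}[see Theorem~\ref{thm_tilting}]
\label{intro_tilting}
For every rooted quiver $Q$, the variety $X_Q$ has a tilting bundle $T$ such that $\Ext^i(T,T\otimes\calO(\eta))=0$ for all $i>0$ and $\eta\in\NN^r$.
\end{theorem}

For acyclic $Q$, a tilting bundle on $X_Q$ consisting of line bundles is due to Craw \cite{Cra}. In general we start from the line bundles $\calO(\chi)$, where $\chi$ is a parking function of $Q$ in the sense of Postnikov and Shapiro \cite{PS}. They generate the derived category, but they can have higher extensions. We order $\NN^r$ by a version of Dhar's burning algorithm \cite{Dha,CP}, and show that each $\calO(\chi)$ has no higher extensions \emph{modulo the preceding line bundles}. This allows us to correct them one at a time.

The use of Koszul complexes to discard weights comes from \cite{VdB,SpVdB}. The correction step is the familiar one of universal extensions and silting theory \cite{HP,AI}. Parking functions also index a tilting bundle in \cite{LSV}, where the construction is reduced to the quasi-symmetric case.

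We do not settle the question of \cite{HN} for all posets. For a non-planar Hasse diagram the weights need not have the form required in Theorem~\ref{intro_NCCR}, and such Hibi rings remain open in general.

\medskip

The paper is arranged as follows. Section~\ref{sec_quiver} relates Hibi rings to quivers and introduces the order on $\NN^r$. Section~\ref{sec_tilting} constructs the tilting bundle. Section~\ref{sec_NCCR} deduces the existence of NCCRs and gives the example for Theorem~\ref{intro_nonsplit}.

\subsection*{Notations and Conventions}
The field $\kk$ is algebraically closed of any characteristic, and $\NN=\{0,1,2,\dots\}$. Quivers are finite and may have loops and multiple arrows. An arrow $a$ has tail $t(a)$ and head $h(a)$. For $\chi\in\ZZ^r$ we call $|\chi|=\sum_v\chi_v$ its \emph{level}. For a set $J$ of arrows we put $\beta_J=\sum_{a\in J}\beta_a$. We write $\thick E$ for the thick subcategory generated by $E$, and $\add E$ for the category of direct summands of finite direct sums of copies of $E$. A \emph{tilting bundle} on a smooth variety $X$ is a vector bundle $T$ with $\Ext^{>0}(T,T)=0$ and $\thick T=\rmD^{\rm b}(\coh X)$. For a perfect complex, the latter condition is equivalent to generating $\rmD(\Qcoh X)$ \cite{Nee,BVdB}.

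\section{Hibi rings, quivers and parking functions}
\label{sec_quiver}

\subsection{Preliminaries on toric quiver varieties}
\label{subsec_quiver}

Let $Q$ be a quiver with $Q_0=\{0,\dots,r\}$. We grade $S=\kk[x_a\mid a\in Q_1]$ by $\deg x_a=\beta_a$ and put $R_Q=S_0$. A \emph{circulation} is a vector $c\in\ZZ^{Q_1}$ with $\sum_ac_a\beta_a=0$. Thus $R_Q$ is spanned by the monomials $x^c$ with $c$ a non-negative circulation. The quiver is \emph{Eulerian} if $(1,\dots,1)$ is a circulation. A connected Eulerian quiver is strongly connected.

Suppose that $Q$ is rooted. An \emph{arborescence} is a spanning tree $\tau\subset Q_1$ directed away from $0$. Let $U\subset\Spec S$ be the open set where the non-vanishing variables contain an arborescence. Equivalently, for each non-empty $A\subset Q_0\setminus\{0\}$, some $x_a$ with $a$ entering $A$ is non-zero. The torus $G$ acts freely on $U$, and we put $X=X_Q=U/G$. The graded module $S(\chi)$ defines a line bundle $\calO(\chi)$ on $X$.

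Put $\theta=(1,\dots,1)$. Multiplying the paths in $\tau$ from $0$ to all other vertices, we get a monomial $f_\tau$ of degree $\theta$ with support $\tau$. Conversely, if all coordinates of the degree of a monomial are positive, then its support enters every set $A$ as above. Therefore $X=\Proj\bigoplus_{n\ge0}S_{n\theta}$. It is projective over $\Spec R_Q$, and it is covered by the affine spaces $X_{f_\tau}=\Spec S[f_\tau^{-1}]_0$ (cf.\ \cite{Kin}).

Given a sequence $\gamma=(\gamma_1,\dots,\gamma_m)$ in $\NN^r$, we put
\[
S^+=S[y_1,\dots,y_m],\quad \deg y_j=-\gamma_j,\qquad R(Q,\gamma)=S^+_0,\qquad X^+=(U\times\mathbb{A}^m)/G.
\]
The same argument gives $X^+=\Proj\bigoplus_{n\geq0}S^+_{n\theta}$, which is projective over $\Spec R(Q,\gamma)$. The projection $p\colon X^+\to X$ is a vector bundle, and
\begin{equation}
\label{eq_push}
p_*\calO_{X^+}=\bigoplus_{n\in\NN^m}\calO\Big(\sum_jn_j\gamma_j\Big),\qquad
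\omega_{X^+}\cong p^*\calO\Big(\sum_j\gamma_j-\sum_a\beta_a\Big).
\end{equation}
We call $(Q,\gamma)$ \emph{balanced} if $\sum_a\beta_a=\sum_j\gamma_j$.

\begin{example}
\label{ex_Euler}
Let $Q'$ be a connected Eulerian quiver. Delete the arrows $a$ with $h(a)=0$ to obtain a rooted quiver $Q$, and let $\gamma$ list the vectors $\varepsilon_{t(a)}$ for the deleted arrows. Then $(Q,\gamma)$ is balanced and $R_{Q'}=R(Q,\gamma)$.
\end{example}

\begin{lemma}
\label{lem_Gor}
If $Q$ is any quiver such that $R_Q$ is Gorenstein, then $R_Q\cong R_{Q'}$ for a connected Eulerian quiver $Q'$.
\end{lemma}

\begin{proof}
Delete the arrows lying on no oriented cycle, and glue the strongly connected components at one vertex. This preserves $R_Q$, so we may assume that $Q$ is strongly connected.

Suppose that $Q\setminus\{a\}$ is not strongly connected. Then $a$ is the only arrow entering some set $A$ of vertices. Contracting $a$ gives a bijection on circulations. It preserves non-negativity in both directions, because $c_a$ is the sum of the values of $c$ on the arrows leaving $A$. Hence we may assume that every $Q\setminus\{a\}$ is strongly connected.

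Now, for each $a$, there is a circulation vanishing at $a$ and positive elsewhere, and there is a circulation with value $1$ at $a$. Thus the coordinates $c_a$ are exactly the primitive linear forms defining the facets of the cone of non-negative circulations. A normal affine monoid ring is Gorenstein if and only if some lattice point has value $1$ under all these forms \cite[Chapter~6]{BG}. So $Q$ is Eulerian.
\end{proof}

\subsection{Preliminaries on Hibi rings}

Let $H$ be the Hasse diagram of $\widehat{P}$, with edges directed upwards. A \emph{tension} is a function on the edges of the form $c(p\to q)=\varphi(p)-\varphi(q)$ with $\varphi\colon\widehat{P}\to\ZZ$. The Hibi ring $\kk[P]$ is the semigroup ring of the non-negative tensions. Its class group is free, of rank equal to the first Betti number of $H$ (see \cite[Section~2]{HN}). The following is the usual planar duality (cf.\ \cite{RW}).

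\begin{lemma}
\label{lem_dual}
Suppose that $H$ is embedded in the sphere. Let $Q'$ be the quiver whose vertices are the faces, with one arrow crossing each edge from left to right. Then $\kk[P]\cong R_{Q'}$. If $P$ is pure, then $Q'$ is connected and Eulerian.
\end{lemma}

\begin{proof}
The face boundaries generate $H_1(H,\ZZ)$. Hence an integral function on the edges is a tension if and only if its signed sum around each face vanishes. This says that it is a circulation on $Q'$. If $P$ is pure, the rank function of $\widehat P$ shows that $(1,\dots,1)$ is a tension.
\end{proof}

\subsection{Parking functions and an order on $\NN^r$}

From now until the end of Section~\ref{sec_tilting}, $Q$ is a rooted quiver. Note that $|\beta_a|=1$ if $t(a)=0$, and $|\beta_a|=0$ otherwise. We fix a total order on $Q_1$.

For $\chi\in\NN^r$ we run the following \emph{burning algorithm}. At the start, only the vertex $0$ is burnt and no arrow has been examined. As long as some unexamined arrow goes from a burnt vertex to an unburnt one, we examine the smallest such arrow. Let $v$ be its head, and let $n$ be the number of previously examined arrows with head $v$.
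\begin{itemize}
\item If $\chi_v=n$, we burn $v$ and write the letter $1$.
\item Otherwise, we write the letter $0$.
\end{itemize}
Thus $v$ is burnt exactly when an arrow with head $v$ is examined for the $(\chi_v+1)$-st time. We denote by $w(\chi)$ the resulting word, by $B(\chi)$ the final set of burnt vertices, and by $E(\chi)$ the set of examined arrows.

The state of the algorithm depends only on the letters written so far. So if $w(\eta)\ne w(\chi)$, there is a first step at which the two runs write different letters. Both runs examine the same arrow there, with the same $v$ and $n$. The vector that writes $1$ has $v$-th coordinate $n$, and the other has a larger one. Moreover, if two runs agree up to and including the burning of $u$, then $\eta_u=\chi_u$.

\begin{definition}
We call $\chi\in\NN^r$ a \emph{parking function} if $B(\chi)=Q_0$. We write $\eta\sim\chi$ if $|\eta|=|\chi|$ and $w(\eta)=w(\chi)$. We write $\eta\prec\chi$ if either
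\begin{itemize}
\item $|\eta|<|\chi|$, or
\item $|\eta|=|\chi|$ and, at the first step where the runs differ, $\eta$ writes $0$ and $\chi$ writes $1$.
\end{itemize}
The notation $\eta\preceq\chi$ means that $\eta\prec\chi$ or $\eta\sim\chi$.
\end{definition}

This is a total preorder in which each element has finitely many predecessors. A parking function is determined by its word. Hence there are finitely many parking functions, and each is alone in its $\sim$-class. The first one is $0$.

Our definition agrees with that of \cite{PS}: $\chi$ is a parking function if and only if every non-empty $A\subset Q_0\setminus\{0\}$ contains a vertex $v$ which receives more than $\chi_v$ arrows from outside $A$. Indeed, for a parking function we take the first vertex of $A$ to be burnt. For any other $\chi$, the condition fails for $A=Q_0\setminus B(\chi)$.

When $\chi$ is not a parking function, we use the following notation. Put $B=B(\chi)$ and $A=Q_0\setminus B$. Let $I$ be the set of arrows from $B$ to $A$, and let $d_v$ be the number of those with head $v$. Put
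\begin{equation}
\label{eq_stuck}
\begin{split}
\Theta&=\{\eta\in\NN^r\mid \eta_v\ge d_v\text{ for all }v\in A\},\\
\Sigma&=\{\eta\in\NN^r\mid |\eta|=|\chi|\text{ and }\eta_u=\chi_u\text{ for all }u\in B\setminus\{0\}\}.
\end{split}
\end{equation}
The examined arrows with head in $A$ are exactly those in $I$. None of them burnt its head, so $\chi\in\Sigma\cap\Theta$.

\begin{lemma}
\label{lem_order}
Let $\chi\in\NN^r$.
\begin{enumerate}[\rm (1)]
\item Suppose that $\chi$ is a parking function. If $\mu\neq1$ is a monomial in the $x_a$ with $a\in E(\chi)$ and $\eta=\chi+\deg\mu\in\NN^r$, then $\eta\succ\chi$.
\item Suppose that $\chi$ is not a parking function. Then $\eta\sim\chi$ for $\eta\in\Sigma\cap\Theta$, and $\eta\succ\chi$ for $\eta\in\Sigma\setminus\Theta$.
\item Suppose that $\chi$ is not a parking function. Then $\chi-\beta_J\in\NN^r$ and $\chi-\beta_J\prec\chi$ for every non-empty $J\subset I$.
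\end{enumerate}
\end{lemma}

\begin{proof}
The order of burning always refers to the run of $\chi$.

(1) If an arrow occurring in $\mu$ starts at $0$, then $|\eta|>|\chi|$. Otherwise $|\eta|=|\chi|$, and we let $u$ be the first to be burnt among the tails of the arrows occurring in $\mu$. The heads of these arrows are all burnt after $u$. Hence $\eta_u<\chi_u$, and every $v$ with $\eta_v>\chi_v$ is burnt after $u$. The runs therefore differ no later than the burning of $u$. If $\chi$ wrote $1$ at the first difference, it would burn a vertex $v$ with $\eta_v>\chi_v$, which is impossible at that time. So $\chi\prec\eta$.

(2) Let $\eta\in\Sigma$. If $w(\eta)=w(\chi)$, then $B(\eta)=B$ and $\eta\in\Theta$. Otherwise, let $v$ be the head of the arrow at the first difference. Since $\eta_v\neq\chi_v$, we have $v\in A$. So $\chi$ writes $0$ and $\eta$ writes $1$. This gives $\eta\succ\chi$ and $\eta_v<d_v$.

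(3) Put $\eta=\chi-\beta_J$. Then $\eta_u\geq\chi_u$ for $u\in B\setminus\{0\}$. For $v\in A$ we have $\eta_v=\chi_v-j_v\ge d_v-j_v\geq0$, where $j_v$ counts the arrows of $J$ with head $v$. If an arrow of $J$ starts at $0$, then $|\eta|<|\chi|$.

Otherwise $|\eta|=|\chi|$. Let $u$ be the first to be burnt among the tails of the arrows of $J$. As $\eta_u>\chi_u$, the runs differ no later than the burning of $u$. Suppose that $\eta$ writes $1$ at the first difference, with head $v$. Then $\eta_v<\chi_v$, so $v\in A$. The $\eta_v+1$ arrows into $v$ examined up to this step have tails burnt before $u$, so they lie in $I\setminus J$. Hence $\eta_v+1\le d_v-j_v$, a contradiction. So $\eta\prec\chi$.
\end{proof}

\begin{lemma}
\label{lem_generate}
For each $\chi\in\NN^r$, the bundle $\calO(\chi)$ lies in the thick subcategory generated by the $\calO(\zeta)$, where $\zeta\preceq\chi$ is a parking function.
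\end{lemma}

\begin{proof}
Suppose that $\chi$ is not a parking function. The $x_a$ with $a\in I$ have no common zero on $X$. Their Koszul complex, twisted by $\calO(\chi)$, is thus exact, and its terms are sums of the $\calO(\chi-\beta_J)$ with $J\subset I$. We conclude by Lemma~\ref{lem_order}(3) and induction.
\end{proof}

\begin{lemma}
\label{lem_tower}
Let $\zeta$ be a parking function, and let $Y_\zeta\subset X$ be defined by $x_a=0$ for all $a\notin E(\zeta)$. Then $Y_\zeta$ is smooth and projective, and $H^{>0}(Y_\zeta,\calO(\eta-\zeta))=0$ for all $\eta\in\NN^r$. Moreover, $H^0(Y_\zeta,\calO(\eta-\zeta))$ equals $\kk$ for $\eta=\zeta$, and vanishes for $\eta\prec\zeta$.
\end{lemma}

\begin{proof}
Every arrow of $E(\zeta)$ goes from an earlier burnt vertex to a later one, and exactly $\zeta_v+1$ of them end at $v$. Hence $Y_\zeta$ is a tower of projective bundles, with one stage for each $v\neq0$ in the order of burning. The stage for $v$ has fibre $\mathbb{P}^{\zeta_v}$ and universal quotient
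\[
\bigoplus_{a\in E(\zeta),\,h(a)=v}\calO(\varepsilon_{t(a)})\longrightarrow\calO(\varepsilon_v).
\]
Let $\delta\in\ZZ^r$ satisfy $\delta_v\ge-\zeta_v$ for all $v$, and push $\calO(\delta)$ forward along the last stage $v$. If $\delta_v<0$, all direct images vanish. If $\delta_v\geq0$, the higher ones vanish and the zeroth is $\bigoplus_\mu\calO(\delta-\deg\mu)$. Here $\mu$ runs over the products of $\delta_v$ variables $x_a$ with $a\in E(\zeta)$ and $h(a)=v$. The vector $\delta-\deg\mu$ has $v$-th coordinate zero, and its other coordinates are at least those of $\delta$. By induction, the cohomology of $\calO(\delta)$ is $\kk[x_a\mid a\in E(\zeta)]_\delta$, concentrated in degree zero. Now take $\delta=\eta-\zeta$ and apply Lemma~\ref{lem_order}(1).
\end{proof}

\section{Tilting bundles on toric quiver varieties}
\label{sec_tilting}

\subsection{Modules over the positive orthant}

Let $\calA$ be the category with set of objects $\NN^r$ and $\calA(\eta,\chi)=S_{\chi-\eta}$. We grade its morphism spaces by the usual degree of polynomials, which we call the \emph{internal degree}. A \emph{module} is a graded contravariant functor on $\calA$. So it consists of graded vector spaces $M(\chi)$ and compatible maps $M(\chi)\otimes S_{\chi-\eta}\to M(\eta)$. Its \emph{support} is the set of $\chi$ with $M(\chi)\neq0$. We have the projective modules $\sfP_\chi=\calA(-,\chi)$, and the simple modules $\kk_\chi$ supported at $\chi$. Since no arrow ends at $0$, the module $\sfP_\chi$ is supported in levels at most $|\chi|$.

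In this subsection, sheaves on $X$ are equivariant for the action of $\kk^\times$ scaling all the variables. We suppress shifts of the internal grading, so that a ``sum of $\sfP_\chi$'s'' means an arbitrary direct sum of shifts of these modules. There is an adjoint pair of derived functors
\[
\bfL\colon\rmD(\calA)\rightleftarrows\rmD(\Qcoh^{\kk^\times}X)\colon\bfG,\qquad
\bfL\sfP_\chi=\calO(\chi),\quad (\bfG F)(\eta)=\mathrm{R}\Gamma(X,F\otimes\calO(-\eta)).
\]
The functor $\bfG$ is computed by the \v{C}ech complex of the finite cover $\{X_{f_\tau}\}$. Hence both functors preserve coproducts, and $\bfG\bfL$ sends $\rmD^{\le n}$ into $\rmD^{\le n+n_0}$ for a constant $n_0$. We write $u_M\colon M\to\bfG\bfL M$ for the unit.

\begin{lemma}
\label{lem_counit}
The counit $\bfL\bfG F\to F$ is an isomorphism for all $F$. In particular, $u_{\bfG F}$ is an isomorphism. Moreover, the $\calO(\eta)$ with $\eta\in\NN^r$ generate $\rmD(\Qcoh X)$.
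\end{lemma}

\begin{proof}
Let $f$ be a non-empty product of monomials $f_\tau$, of degree $n\theta$, and let $j\colon X_f\to X$ be the inclusion. Taking colimits along multiplication by $f$, we have
\begin{equation}
\label{eq_colim}
j_*\calO=\varinjlim_{\ell}\calO(\ell n\theta),\qquad \bfG(j_*\calO)=\varinjlim_{\ell}\sfP_{\ell n\theta}.
\end{equation}
So the counit is an isomorphism for $j_*\calO$. Since $X_f$ is affine, $j_*j^*F$ lies in the localizing subcategory generated by $j_*\calO$. By the \v{C}ech resolution, every $F$ is a finite iterated cone of such objects. This proves the first claim. The same argument without the grading proves the last one.
\end{proof}

The next lemma is the counterpart of Lemma~\ref{lem_tower} for the vectors that are not parking functions.

\begin{lemma}
\label{lem_kill}
Let $\zeta\in\NN^r$ not be a parking function. Then there are a bounded above complex $C$ and a morphism $C\to\kk_\zeta$ with the following properties.
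\begin{enumerate}[\rm (1)]
\item $\bfL C=0$, and the terms of $C$ are supported in $\{\eta\mid\eta\succeq\zeta\}$.
\item The cohomology of the cone of $C\to\kk_\zeta$ is supported in $\{\eta\mid \eta\succ\zeta,\ |\eta|=|\zeta|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq_stuck} for $\zeta$. Partition $Q_1=I\sqcup E_A\sqcup E_B$, where $E_A$ consists of the arrows with both ends in $A$, and $E_B$ of those with head in $B$. Let $S_A$ and $S_B$ be the polynomial rings on $E_A$ and $E_B$. We regard $S_A$ and $S_A\otimes S_B$ as quotients of $S$, and define quotients of $\sfP_\eta$ by
\[
\overline{\sfP}_\eta(\xi)=(S_A\otimes S_B)_{\eta-\xi},\qquad N_\eta(\xi)=(S_A)_{\eta-\xi}.
\]

\medskip
\noindent(\textbf{The first step}): \emph{$\bfL\overline{\sfP}_\eta=0$ for $\eta\in\Theta$.}
All $\eta-\beta_J$ with $J\subset I$ lie in $\NN^r$. Hence the Koszul complex on $(x_a)_{a\in I}$ gives a resolution of $\overline{\sfP}_\eta$ by the $\sfP_{\eta-\beta_J}$. Its image under $\bfL$ is exact, as these variables have no common zero on $X$.

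\medskip
\noindent(\textbf{The second step}): \emph{$\bfL N_\eta=0$ for $\eta\in\Theta$.}
Let $\calB\subset\overline{\calA}$ be the categories with objects $\NN^r$ and morphisms given by $S_B\subset S_A\otimes S_B$. The degree of a monomial of $S_B$ has non-positive coordinates on $A$. So if $\xi'\in\Theta$ and $\calB(\xi,\xi')\neq0$, then $\xi\in\Theta$. It follows that the simple $\calB$-module at $\eta$ has a resolution by sums of $\calB(-,\xi)$'s with $\xi\in\Theta$.

We claim that $-\otimes_\calB\overline{\calA}$ is exact. Fix $\xi\in\NN^r$. The covariant $\calB$-module $\overline{\calA}(\xi,-)$ is the direct sum of the modules $\xi'\mapsto(S_B)_{\xi'-\xi-\deg\mu}$, where $\mu$ runs over the monomials of $S_A$. If $\xi+\deg\mu\in\NN^r$, this summand is representable. Otherwise $\xi+\deg\mu$ has a negative coordinate, necessarily on $A$, and the summand is zero. This proves the claim.

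The functor sends $\calB(-,\xi)$ to $\overline{\sfP}_\xi$. By the decomposition just given, it sends the simple module at $\eta$ to $N_\eta$. Thus $N_\eta$ has a resolution by sums of $\overline{\sfP}_\xi$'s with $\xi\in\Theta$, and the first step applies.

\medskip
\noindent(\textbf{The third step}):
Consider the modules $M$ supported in $\Sigma$ on which every monomial not in $S_A$ acts as zero. This class is closed under submodules and direct sums. It contains $\kk_\zeta$, and it contains $N_\eta$ for $\eta\in\Sigma$. For such $M$ and $\eta$, every homogeneous element of $M(\eta)$ defines a map $N_\eta\to M$. Hence there is a map to $M$ from a sum of $N_\eta$'s with $\eta\in\Sigma\cap\Theta$, which is surjective at every object of $\Sigma\cap\Theta$.

Apply this to $\kk_\zeta$, then to the kernel, and so on. We obtain a complex $\cdots\to C_1\to C_0\to\kk_\zeta$, supported in $\Sigma$ and exact at the objects of $\Sigma\cap\Theta$. The second step gives $\bfL C=0$. The statements on supports follow from Lemma~\ref{lem_order}(2).
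\end{proof}

We can now prove the key comparison between $\calA$ and $X$.

\begin{proposition}
\label{prop_key}
Let $\chi$ be a parking function. Let $M$ be a bounded above complex of modules whose cohomology is supported in $\{\zeta\mid\zeta\succeq\chi\}$. Then $u_M(\eta)\colon M(\eta)\to(\bfG\bfL M)(\eta)$ is a quasi-isomorphism for every $\eta\preceq\chi$.
\end{proposition}

\begin{proof}
Call an object $M\in\rmD(\calA)$ \emph{good} if $u_M(\eta)$ is a quasi-isomorphism for all $\eta\preceq\chi$. Good objects form a localizing subcategory, closed under internal shifts.

\medskip
\noindent(\textbf{The first step}): \emph{Let $Z\subset\NN^r$, and suppose that $\kk_\zeta$ is good for all $\zeta\in Z$. Then every bounded above complex $M$ with cohomology supported in $Z$ is good.}

Since $\bfG\bfL(\rmD^{\le n})\subset\rmD^{\le n+n_0}$, truncation reduces us to the case where $M$ is a module. The parts of $M$ of level at most $j$ form an increasing sequence of submodules with union $M$. The same holds for the parts $M^{\ge d}$ of internal degree at least $d$, as $d\to-\infty$. So we may assume that $M$ is supported in levels at most $j$ and is bounded below in internal degree.

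For each $d$, the quotient $M/M^{\geq d}$ has a finite filtration by sums of $\kk_\zeta$'s with $\zeta\in Z$, so it is good. On the other hand, $M^{\ge d}$ has a resolution by sums of $\sfP_\xi$'s with $|\xi|\le j$, generated in internal degrees at least $d$. The graded $R_Q$-modules $H^i(X,\calO(\xi-\eta))$ are finitely generated. Only finitely many pairs $(\xi,\eta)$ occur, so these modules all live in internal degrees at least $-c$, for some $c\geq0$ independent of $d$. Hence the cone of $u_M(\eta)$ has cohomology only in internal degrees at least $d-c$. As $d$ is arbitrary, the cone is zero.

\medskip
\noindent(\textbf{The second step}): \emph{Let $\zeta\succeq\chi$ not be a parking function. If $\kk_\xi$ is good for all $\xi\succ\zeta$ of level $|\zeta|$, then so is $\kk_\zeta$.}

We have $\zeta\succ\chi$, because $\chi$ is alone in its class. Take $C\to\kk_\zeta$ as in Lemma~\ref{lem_kill}. Both $C(\eta)$ and $(\bfG\bfL C)(\eta)$ vanish for $\eta\preceq\chi$, so $C$ is good. The cone is good by the first step.

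\medskip
\noindent(\textbf{The third step}): \emph{Let $\zeta$ be a parking function. If $\kk_\xi$ is good for all $\xi\succ\zeta$, then so is $\kk_\zeta$.}

Put $F=\omega_{Y_\zeta}\otimes\calO(\zeta)[\dim Y_\zeta]$, viewed on $X$. By Serre duality, $(\bfG F)(\eta)$ is dual to $\mathrm{R}\Gamma(Y_\zeta,\calO(\eta-\zeta))$. By Lemma~\ref{lem_tower}, $N=\bfG F$ is therefore a module with $N(\zeta)=\kk$, and the rest of its support lies in $\{\xi\succ\zeta\}$. It is good by Lemma~\ref{lem_counit}. Let $N'\subset N$ be the submodule generated by $N(\zeta)$. Both $N/N'$ and the kernel of $N'\twoheadrightarrow\kk_\zeta$ are good by the first step. Hence $\kk_\zeta$ is good.

\medskip
\noindent(\textbf{The fourth step}):
Each sufficiently high level contains no parking function. In such a level all $\kk_\zeta$ are good, by the second step and descending induction within that level. Only finitely many $\zeta\succeq\chi$ remain, and descending induction using the second and third steps shows that their simple modules are good. The first step finishes the proof.
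\end{proof}

From here on we forget the internal grading.

\begin{corollary}
\label{cor_triangle}
Let $\chi$ be a parking function and let $\xi\in\NN^r$. There is a triangle $Z\to\calO(\xi)\to W\to Z[1]$ in $\rmD(\Qcoh X)$ with the following properties.
\begin{enumerate}[\rm (1)]
\item $Z$ is a complex in non-positive degrees whose terms are direct sums of bundles $\calO(\eta)$, with $\eta\in\NN^r$ and $\eta\prec\chi$.
\item $\Hom(\calO(\eta),W[i])=0$ for all such $\eta$ and all $i\in\ZZ$.
\item $\Hom(\calO(\chi),W[i])=0$ for all $i>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a map to $\sfP_\xi$ from a sum of $\sfP_\eta$'s with $\eta\prec\chi$, which is surjective at all objects $\prec\chi$. Do the same for its kernel, and continue. This gives a morphism $C\to\sfP_\xi$ whose cone $M$ lies in non-positive degrees and is exact at all $\eta\prec\chi$. Put $Z=\bfL C$ and $W=\bfL M$. By Proposition~\ref{prop_key}, $\RHom(\calO(\eta),W)\cong M(\eta)$ for $\eta\preceq\chi$.
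\end{proof}

\subsection{Construction of the tilting bundle}

\begin{theorem}
\label{thm_tilting}
Let $Q$ be a rooted quiver with parking functions $0=\chi_1\prec\cdots\prec\chi_\ell$. There are vector bundles $T_1=\calO_X,T_2,\dots,T_\ell$ on $X=X_Q$ such that $T=\bigoplus_sT_s$ is a tilting bundle and
\[
\Ext^i_X(T,T\otimes\calO(\eta))=0\qquad\text{for all }i>0\text{ and }\eta\in\NN^r.
\]
\end{theorem}

\begin{proof}
Let $\calU\subset\rmD^{\rm b}(\coh X)$ be the smallest extension-closed subcategory containing $\calO(\eta)[i]$ for all $\eta\in\NN^r$ and $i\ge0$. It is stable under $[1]$ and under tensoring with these $\calO(\eta)$. By induction on $s$, we construct $T_s\in\calU$ such that:
\begin{enumerate}[(a)]
\item there is a morphism $T_s\to\calO(\chi_s)$ whose cone lies in $\thick(T_1\oplus\cdots\oplus T_{s-1})$;
\item $\Hom(T_s,\calO(\xi)[i])=0$ for all $\xi\in\NN^r$ and $i>0$.
\end{enumerate}
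Note that (b) implies $\Hom(T_s,E[i])=0$ for all $E\in\calU$ and $i>0$.

Put $T'=T_1\oplus\cdots\oplus T_{s-1}$, which is zero for $s=1$. Then $\Hom(T',T'[i])=0$ for $i>0$. By (a) and Lemma~\ref{lem_generate}, $\thick T'$ is the thick subcategory generated by the $\calO(\eta)$ with $\eta\prec\chi_s$.

\medskip
\noindent(\textbf{The first step}): \emph{Construction of $T_s$.}
Start with $E=\calO(\chi_s)$. Suppose that $\Hom(E,T'[n])\neq0$ for some $n>0$, and take $n$ maximal. Finitely many generators of this $R_Q$-module define a triangle
\[
T'^{\oplus k}[n-1]\longrightarrow E'\longrightarrow E\longrightarrow T'^{\oplus k}[n].
\]
Then $E'\in\calU$, and the long exact sequence gives $\Hom(E',T'[i])=0$ for all $i\ge n$. Replace $E$ by $E'$ and repeat. After finitely many steps we obtain $T_s\in\calU$ which satisfies (a) and
\begin{equation}
\label{eq_vanish}
\Hom(T_s,T'[i])=0\qquad(i>0).
\end{equation}

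\medskip
\noindent(\textbf{The second step}): \emph{Property {\rm (b)} holds for $\xi\prec\chi_s$.}
We have $\calO(\xi)\in\thick T'$. Since $T'$ has no positive self-extensions, every object of $\thick T'$ is a direct summand of an object of
\[
\add T'[-n]*\cdots*\add T'[n]
\]
for some $n$, where $*$ denotes the class of extensions \cite[Section~2]{AI}. So $\calO(\xi)$ is a summand of the middle term of a triangle $V_-\to V\to V_+\to V_-[1]$, where $V_-$ is built from $\add T'[i]$ with $i<0$ and $V_+$ from $\add T'[i]$ with $i\ge0$. Property (b) for $T'$ gives $\Hom(V_-,\calO(\xi))=0$. Hence $\calO(\xi)$ is a summand of $V_+$, and the claim follows from \eqref{eq_vanish}.

\medskip
\noindent(\textbf{The third step}): \emph{Property {\rm (b)} holds for all $\xi\in\NN^r$.}
Take the triangle $Z\to\calO(\xi)\to W\to Z[1]$ of Corollary~\ref{cor_triangle} for $\chi=\chi_s$, and let $i>0$. The object $T_s$ is compact, and $Z$ is the colimit of its brutal truncations. So the second step gives $\Hom(T_s,Z[i])=0$. By (a) and Corollary~\ref{cor_triangle}(2),(3), we also have
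\[
\Hom(T_s,W[i])\cong\Hom(\calO(\chi_s),W[i])=0.
\]
This proves (b) and completes the induction.

\medskip
\noindent(\textbf{The fourth step}):
By (a) and Lemmas~\ref{lem_generate} and~\ref{lem_counit}, $T$ is a generator. Since $T\otimes\calO(\eta)\in\calU$, property (b) gives the required vanishing.

It remains to see that $T$ is a vector bundle. Let $j\colon X_{f_\tau}\to X$ be an affine chart. As $T\in\calU$, the perfect complex $j^*T$ is represented by a bounded complex of finitely generated projective modules in non-positive degrees. By (b) and \eqref{eq_colim}, we have $\Hom(j^*T,\calO[i])=0$ for $i>0$. So as long as the leftmost term lies in negative degree, the differential leaving it is a split injection and the term can be cancelled. Thus $j^*T$ is a projective module in degree zero.
\end{proof}

\section{Non-commutative crepant resolutions of Hibi rings}
\label{sec_NCCR}

\subsection{Construction of NCCRs}

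Let $(Q,\gamma)$ be balanced and put $R=R(Q,\gamma)$. The product $g$ of all the variables of $S^+$ lies in $R$. The canonical module of $R$ is spanned by the monomials in the relative interior of its cone \cite[Chapter~6]{BG}. These are the monomials of $R$ divisible by $g$, so $R$ is Gorenstein.

The projective morphism $\pi\colon X^+\to\Spec R$ is an isomorphism over $g\neq0$, and $\omega_{X^+}$ is trivial by \eqref{eq_push}. Hence $\pi$ is a crepant resolution. Grothendieck duality then gives
\begin{equation}
\label{eq_duality}
\RHom_R(\RHom_{X^+}(E,F),R)\cong\RHom_{X^+}(F,E)\qquad\text{for }E,F\in\rmD^{\rm b}(\coh X^+).
\end{equation}

\begin{theorem}
\label{thm_NCCR}
Let $(Q,\gamma)$ be balanced and let $T$ be as in Theorem~\ref{thm_tilting}. Then $M=H^0(X^+,p^*T)$ is an MCM $R$-module with $R$ as a direct summand. The algebra $\End_R(M)$ is an NCCR of $R$, and it is derived equivalent to $X^+$.
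\end{theorem}

\begin{proof}
Put $T^+=p^*T$ and $\Lambda=\End_{X^+}(T^+)$. Since $p$ is affine, $T^+$ is a generator. By \eqref{eq_push} and Theorem~\ref{thm_tilting}, we have $\Ext^i(T^+,T^+)=\Ext^i(T,T\otimes p_*\calO_{X^+})=0$ for $i>0$. So $T^+$ is a tilting bundle.

By \eqref{eq_duality}, $\Ext^{>0}_R(\Lambda,R)=0$, and thus $\Lambda$ is an MCM $R$-module. Since $\calO_{X^+}$ is a summand of $T^+$ and $H^0(X^+,\calO)=R$, the module $M$ is a summand of $\Lambda$ and has $R$ as a summand. The natural map $\Lambda\to\End_R(M)$ is a map of reflexive modules. It is an isomorphism where $\pi$ is, and hence in codimension one. So it is an isomorphism.

Finally, $(T^+)^\vee\boxtimes T^+$ generates the perfect complexes on $X^+\times X^+$ \cite[Section~3.4]{BVdB}, and it has no higher self-extensions. As $X^+$ is smooth, the structure sheaf of the diagonal is perfect, and it corresponds to the bimodule $\Lambda$. Hence $\Lambda$ has finite projective dimension as a bimodule, and so it has finite global dimension. The functor $\RHom(T^+,-)$ gives the derived equivalence.
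\end{proof}

\begin{corollary}
\label{cor_quiver}
Let $Q$ be any quiver. If $R_Q$ is Gorenstein, then it admits an NCCR.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem_Gor}, Example~\ref{ex_Euler} and Theorem~\ref{thm_NCCR}.
\end{proof}

\begin{corollary}
\label{cor_Hibi}
Let $P$ be a pure poset. If the Hasse diagram of $\widehat{P}$ is planar, then $\kk[P]$ admits an NCCR. This is the case whenever $\Cl(\kk[P])$ has rank at most three.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem_dual}, Example~\ref{ex_Euler} and Theorem~\ref{thm_NCCR}. By Kuratowski's theorem, a non-planar graph contains a subdivision of $K_{3,3}$ or $K_5$. Its first Betti number is therefore at least four.
\end{proof}

\begin{example}
\label{ex_Segre}
Suppose that $Q$ has $n_v$ arrows $0\to v$ for each $v$, and no others. Then $X=\prod_v\mathbb{P}^{n_v-1}$, and the parking functions are the $\chi$ with $0\le\chi_v<n_v$. The corresponding line bundles have no higher extensions, so our construction gives $T_s=\calO(\chi_s)$. This is the situation of \cite{HaN}. If all $n_v$ equal $n$ and $\gamma$ consists of $n$ copies of $\theta$, then $R$ is the Segre product of $r+1$ polynomial rings in $n$ variables, and $M$ is the module found in \cite{HN}.
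\end{example}

\begin{example}
The product of two chains, with $k$ and $l$ elements, is pure, and the Hasse diagram of its bounded extension is planar. Its Hibi ring is the standard toric degeneration of the Pl\"ucker coordinate ring of $\mathrm{Gr}(k,k+l)$, and its class group has rank $(k-1)(l-1)$. By Corollary~\ref{cor_Hibi}, it has an NCCR for all $k$ and $l$.
\end{example}

\subsection{A Hibi ring without splitting NCCRs}

\v{S}penko and Van den Bergh found a Gorenstein toric ring which has an NCCR but no splitting one \cite[Example~5.4]{SpVdB2}. The example below is modelled on theirs, with repeated weights taking the place of non-primitive ones.

Let $P=\{b_1,b_2,c_1,c_2,d_1,d_2,w,u,u',u''\}$ be the poset with cover relations
\[
b_i<c_i<d_i<w,\qquad b_i<u<u'<u''\qquad(i=1,2).
\]
Every maximal chain has four elements. The Hasse diagram of $\widehat{P}$ has $12$ vertices and $14$ edges, so $\Cl(\kk[P])\cong\ZZ^3$.

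\begin{theorem}
\label{thm_nonsplit}
For this poset, $\kk[P]$ admits an NCCR, but it admits no splitting NCCR.
\end{theorem}

\begin{proof}
The existence follows from Corollary~\ref{cor_Hibi}. Suppose that there is a splitting NCCR.

\medskip
\noindent(\textbf{The first step}): \emph{Localization} (cf.\ \cite{MS}).
After deleting $\hat0$, the Hasse diagram consists of three paths from $u$ to $w$. Each has three upward edges and one downward edge. Its dual $Q'$ has vertex set $\ZZ/3\ZZ$, with three arrows $i\to i+1$ and one arrow $i+1\to i$ for each $i$. Put $R=R_{Q'}$.

Let $z\in\kk[P]$ be the monomial given by the characteristic function of $\hat0$. Inverting $z$ removes the inequalities for the two edges at $\hat0$, so $\kk[P][z^{-1}]\cong R[z^{\pm1}]$. Every divisorial ideal of this ring is isomorphic to one extended from $R$. An $R$-algebra $\Lambda$ is MCM of finite global dimension if $\Lambda[z^{\pm1}]$ is. Hence $R$ has a splitting NCCR.

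Write $R=R(Q,\gamma)=S^+_0$ as in Example~\ref{ex_Euler}, and identify the variables of $S^+$ with the arrows of $Q'$. Deleting any one arrow leaves $Q'$ strongly connected. So the variables correspond to the facets, as in the proof of Lemma~\ref{lem_Gor}. Consequently, the divisorial ideals of $R$ are the $S^+_\chi$ with $\chi\in\ZZ^2$, and $\Hom_R(S^+_\chi,S^+_{\chi'})=S^+_{\chi'-\chi}$ \cite[Chapter~4]{BG}. We thus have a finite set $\calL\subset\ZZ^2$ such that $\Lambda=\bigoplus_{\chi,\chi'\in\calL}S^+_{\chi'-\chi}$ is an NCCR.

\medskip
\noindent(\textbf{The second step}): \emph{$|\calL|\le12$.}
We claim that if $S^+_\delta$ is MCM, then
\begin{equation}
\label{eq_hexagon}
-3\le\delta_1,\ \delta_2,\ \delta_1+\delta_2\le3.
\end{equation}
Invert $x_ax_b$, where $a\colon1\to2$ and $b\colon2\to1$. After multiplication by suitable powers of $x_a$, the eight variables at the vertex $0$ generate a polynomial ring $S'$ with four variables of degree $\varepsilon_1$ and four of degree $-\varepsilon_1$. The module $S^+_\delta$ localizes to $S'_{(\delta_1+\delta_2)\varepsilon_1}$, with one invertible and two polynomial variables adjoined. The ring $S'_0$ is the Segre product of two polynomial rings in four variables, and $S'_{n\varepsilon_1}$ is MCM over it exactly when $-3\le n\le3$ \cite[Section~2]{Bru}. This bounds $\delta_1+\delta_2$. The cyclic symmetry of $Q'$ gives the other two bounds.

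Thus all differences of elements of $\calL$ satisfy \eqref{eq_hexagon}. So $\calL$ lies in at most four consecutive diagonals of a $4\times4$ square of lattice points. The diagonals have $1,2,3,4,3,2,1$ points, and hence $|\calL|\leq12$.

\medskip
\noindent(\textbf{The third step}): \emph{$\calE=\bigoplus_{\chi\in\calL}p^*\calO(\chi)$ satisfies $\RHom(\calE,\calE)=\Lambda$.}
It suffices to show that the local cohomology of $S^+$ along the complement of $U\times\mathbb{A}^m$ vanishes in the degrees \eqref{eq_hexagon}. This complement is the union of three coordinate subspaces, defined by the arrows entering $\{1\}$, $\{2\}$ and $\{1,2\}$. By Mayer--Vietoris, we may consider these subspaces and their intersections separately.

The local cohomology along a coordinate subspace is spanned by the Laurent monomials whose exponents are negative exactly on its defining variables. For the first two subspaces, this forces $\delta_1\le-4$ and $\delta_2\le-4$, respectively. In all remaining cases, the defining variables include the four arrows leaving $0$ and no arrow entering $0$. This forces $\delta_1+\delta_2\le-4$.

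\medskip
\noindent(\textbf{The fourth step}): \emph{The class of any $F=p^*\calO(\eta)$ in $K_0(X^+)$ lies in the span of the classes of $p^*\calO(\chi)$ with $\chi\in\calL$.}
The internal degree makes $\Lambda$ non-negatively graded with $\Lambda_0=\kk^{\calL}$, and $\Lambda$ has finite global dimension. So $\RHom(\calE,F)$ is represented by a bounded complex of finite sums of the projective modules $\Hom(\calE,p^*\calO(\chi))$. This yields a triangle $E\to F\to F'\to E[1]$, where $E$ is a bounded complex of finite sums of the $p^*\calO(\chi)$ with $\chi\in\calL$, and $\RHom(\calE,F')=0$.

By \eqref{eq_duality}, also $\RHom(F',\calE)=0$, and so $F\cong E\oplus F'$. Now $F$ is indecomposable, and $E\neq0$ because $\Hom(\calE,F)\neq0$. Hence $F\cong E$.

\medskip
\noindent(\textbf{The fifth step}):
The quiver $Q$ has three arrows $0\to1$, three arrows $1\to2$, one arrow $0\to2$ and one arrow $2\to1$. Its parking functions are the twelve vectors with $0\le\eta_1\le2$ and $0\le\eta_2\le3$, together with $(3,0)$. For each parking function $\zeta$, restrict to $Y_\zeta\subset X\subset X^+$, twist by $\calO(-\zeta)$ and take the Euler characteristic. This defines a linear form on $K_0(X^+)$.

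By Lemma~\ref{lem_tower}, the values of these thirteen forms on the thirteen classes $p^*\calO(\eta)$ make a unitriangular matrix. These classes are therefore linearly independent. The fourth step gives $|\calL|\ge13$, which contradicts the second step.
\end{proof}

\end{document}
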